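\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\title{A short proof of Bayart's theorems on typical $L^q$-dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\newcommand{\pk}{\mathcal P(K)}
\newcommand{\fk}{\mathcal F(K)}
\newcommand{\Dsup}{\overline{D}}
\newcommand{\Dinf}{\underline{D}}
\newcommand{\PP}{\mathbf P}
\newcommand{\dbox}{\overline{\dim}_B}
\newcommand{\dconv}{\overline{\dim}_{B,{\rm conv}}}
\newcommand{\sconv}{s_{\rm conv}}
\newcommand{\sconvmax}{s_{\rm conv}^{\max}}
\newcommand{\ssep}{s_{\rm sep}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
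Bayart determined, for every real $q$, the upper and lower $L^q$-dimensions of a typical probability
measure on a compact set $K\subset\mathbb R^d$. We give a short and self-contained proof of his two main
theorems. One category argument reduces them to computations at a single scale on finitely supported measures.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an infinite compact subset of $\mathbb R^d$ and $\pk$ is the space of Borel probability
measures on $K$, with its weak topology. A property holds for a \emph{typical} measure if it holds on a dense
$G_\delta$-subset of $\pk$. Balls are open and Euclidean. For a finite measure $\mu$ on $K$, $r>0$ and
$q\neq 1$, put
$$I_\mu(r,q)=\int_K\mu\big(B(x,r)\big)^{q-1}d\mu(x).$$
The entropies of $\mu\in\pk$ at scale $r$ are
$$H_\mu(r,q)=\frac{\log I_\mu(r,q)}{1-q}\quad(q\ne1),\qquad
H_\mu(r,1)=-\int_K\log\mu\big(B(x,r)\big)d\mu(x),$$
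and its lower and upper $L^q$-dimensions are
$$\Dinf_\mu(q)=\liminf_{r\to0}\frac{H_\mu(r,q)}{|\log r|},\qquad
\Dsup_\mu(q)=\limsup_{r\to0}\frac{H_\mu(r,q)}{|\log r|}.$$

The typical behaviour of these dimensions was studied by Olsen \cite{Ol05,Ol07,Ol08}. He proved that
typically $\Dinf_\mu(q)=0$ for $q>1$, and he bounded $\Dsup_\mu(q)$ for $q\geq0$ in terms of box dimensions.
Bayart \cite{Bay} then solved the problem for all $q$. His answer involves the following quantities, where
$\PP_r(E)$ is the maximal size of a family of disjoint balls of radius $r$ centred in $E$, and where we write
$\PP_r(x,\rho)$ for $\PP_r\big(K\cap B(x,\rho)\big)$.

\begin{definition}
The \emph{local uniform upper box dimension} of $K$ is
$$s_u=\inf\ \limsup_{r\to0}\ \min_{1\leq i\leq N}\frac{\log\PP_r(x_i,\rho)}{|\log r|},$$
the infimum being over all $N\geq1$, $x_1,\dots,x_N\in K$ and $\rho>0$.
\end{definition}

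\begin{definition}\label{DEFBSI}
Consider the dyadic cubes $\prod_{j=1}^d\big[k_j2^{-n},(k_j+1)2^{-n}\big)$, $k_j\in\mathbb Z$, which meet $K$.
Let $K_n$ be the union of their closures and let $C_n$ be the number of connected components of $K_n$.
The \emph{box separation index} of $K$ is
$$\ssep=\liminf_{n\to+\infty}\frac{\log C_n}{n\log2}.$$
\end{definition}

\begin{remark}
The definition printed in \cite{Bay} does not mention closures, but the proofs there use them: two cubes
count as adjacent when their closures meet, and distinct components are at distance at least $2^{-n}$.
Section \ref{SECCLOSURE} shows that this reading is necessary for the next theorem to hold.
\end{remark}

The first result is \cite[Theorem 1.6]{Bay}.

\begin{theorem}[Bayart]\label{THMLQ}
Let $s=\dbox(K)$ be the upper box dimension of $K$ and let $s_{\mathcal P}$ be its packing dimension.
Every $\mu\in\pk$ satisfies $0\leq\Dinf_\mu(q)\leq\Dsup_\mu(q)$ for all $q\in\mathbb R$, as well as
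$$\Dsup_\mu(q)\leq s\ \text{ for }q\geq0,\qquad \Dsup_\mu(q)\leq s_{\mathcal P}\ \text{ for }q>1.$$
A typical $\mu\in\pk$ has the following dimensions, simultaneously for all $q\neq1$:
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|}
 &q<0&q=0&0<q<1&q>1\\ \hline
\Dinf_\mu(q)&\ssep&\ssep&0&0\\ \hline
\Dsup_\mu(q)&+\infty&s&s&s_u\\ \hline
\end{array}$$
\end{theorem}

For $q=1$, the upper dimension may have no typical value, and the answer is an interval.

\begin{definition}
The \emph{convex upper box dimension} of a nonempty set $E\subset K$ is
$$\dconv(E)=\inf\ \limsup_{r\to0}\frac{\sum_{i=1}^Np_i\log\PP_r\big(E\cap B(x_i,\rho)\big)}{|\log r|},$$
the infimum being over all $N\geq1$, $x_1,\dots,x_N\in E$, $\rho>0$ and $p_1,\dots,p_N>0$ with sum $1$. We set
$$\sconv=\dconv(K),\qquad\sconvmax=\sup_{y\in K,\ \rho>0}\dconv\big(K\cap B(y,\rho)\big).$$
\end{definition}

The second result is \cite[Theorem 1.8]{Bay}.

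\begin{theorem}[Bayart]\label{THML1}
For a typical $\mu\in\pk$, one has $\Dinf_\mu(1)=0$ and $\sconv\leq\Dsup_\mu(1)\leq\sconvmax$.
Every interval $[a,b]$ which contains $\Dsup_\mu(1)$ for a typical $\mu$ contains $[\sconv,\sconvmax]$.
\end{theorem}

Our aim is to give a simpler proof of these two theorems than that of \cite{Bay}, which is the only one we know.
There are three main changes.
\begin{itemize}
\item In \cite{Bay}, each inequality has its own residual set, and these sets are built from three quantitative
perturbation estimates (Corollaries 2.2, 2.3 and 2.5 there). We show instead, by one argument valid for every
$q$, that the dimensions of a typical $\mu$ are unchanged if $\mu$ is replaced by measures which tend to it as
$r\to0$. No rate of convergence is required.
\item The most delicate inequality, $\Dinf_\mu(q)\leq\ssep$ for $q\leq0$, rests in \cite{Bay} on two lemmas about
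graphs and an estimate in three cases (Lemmas 2.9, 2.10 and 2.15 there). We use the explicit weights
$w_k=2^{-k}w_{k-1}^{1-q}$ and the subadditivity of $I_\mu$ in $\mu$. The same inequality settles the case $q>0$,
so that Tricot's anti-Frostman lemma is no longer needed.
\item The four assertions on $\Dsup_\mu(1)$, which have four separate proofs in \cite{Bay}, are read off from one
identity for finitely supported measures.
\end{itemize}

Several ideas are taken from earlier work. Spreading atoms over packings, mixing in a small multiple of a
well-chosen measure, and giving rapidly decreasing weights to adjacent cubes are all done in \cite{Bay}, and the
two estimates that we give for measures with full support are essentially those of that paper.
Parts (b) and (c) of Lemma \ref{LEMCOVER} are versions of inequalities of Olsen \cite{Ol05,Ol07}.
Replacing a ball by a continuous cut-off is a standard device, used for generic $L^q$-dimensions by Carvalho and
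Condori \cite{CC}; the resulting entropies are among those studied by Leinster and Roff \cite{LR}. The limits
$D^\pm$ below are modelled on the relaxed limits of $\Gamma$-convergence and of viscosity solutions, and our
category argument is the classical one which shows that a semicontinuous function is continuous at a typical point.

\medskip

Section \ref{SECPRELIM} contains the tools and the bounds valid for all measures. The proof of Theorem
\ref{THMLQ} is completed in Sections \ref{SECLOWER} and \ref{SECUPPER}, and that of Theorem \ref{THML1} in
Section \ref{SECL1}. Section \ref{SECCLOSURE} returns to Definition \ref{DEFBSI}.

\section{Preliminaries}\label{SECPRELIM}

Let $\mu\in\pk$. The function $x\mapsto1/\mu(B(x,r))$ is at least $1$, and by compactness it is bounded on
$\supp(\mu)$. Its power mean of order $1-q$ with respect to $\mu$ is $\exp H_\mu(r,q)$. Thus $H_\mu(r,q)$ is
finite, nonnegative, nonincreasing in $r$ and, by Jensen's inequality, nonincreasing in $q$.

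In particular, $\Dinf_\mu$ and $\Dsup_\mu$ are nonincreasing. It is therefore enough to establish the table of
Theorem \ref{THMLQ} for each fixed $q$. Indeed, a typical measure then satisfies it for all rational $q\neq1$,
and an irrational $q$ lies between two rationals of the same column.

\subsection{The topology on $\pk$}

We use three standard facts \cite[Chapter II]{Par}: the space $\pk$ is compact and metrizable; the set $\fk$ of
finitely supported probability measures is dense in it; and $\mu\mapsto\mu(V)$ is lower semicontinuous when $V$
is open in $K$. A measure $\sigma\in\fk$ will always be written
$$\sigma=\sum_{i=1}^Np_i\delta_{x_i},\qquad\text{with distinct $x_i$ and positive $p_i$.}$$

Say that $\nu\in\pk$ is \emph{$r$-dense} if $\nu(B(x,r))>0$ for all $x\in K$. We define the
\emph{relaxed dimensions} of $\mu\in\pk$ by
\begin{align*}
D^+_\mu(q)&=\inf_{\mathcal U,\delta}\ \sup\left\{\frac{H_\nu(r,q)}{|\log r|};\ \nu\in\mathcal U,\ 0<r<\delta\right\},\\
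D^-_\mu(q)&=\sup_{\mathcal U,\delta}\ \inf\left\{\frac{H_\nu(r,q)}{|\log r|};\ \nu\in\mathcal U,\ 0<r<\delta,\
\nu\text{ is $r$-dense}\right\},
\end{align*}
where $\mathcal U$ runs over the open neighbourhoods of $\mu$ and $\delta$ over $(0,1)$. They are upper and lower
limits as $(\nu,r)\to(\mu,0)$. By their definition, $D^+_\mu(q)$ is upper semicontinuous and $D^-_\mu(q)$ is lower
semicontinuous in $\mu$. Hence \emph{a bound $D^+_\mu(q)\geq t$ or $D^-_\mu(q)\leq t$ which holds on $\fk$ holds
on all of $\pk$}. Note also that multiplying the radius in $H$ by a positive constant does not alter $\Dinf$,
$\Dsup$ or $D^+$.

\begin{proposition}\label{PROPBAIRE}
Let $q\in\mathbb R$. A typical $\mu\in\pk$ has support $K$ and satisfies
$$\Dsup_\mu(q)=D^+_\mu(q)\quad\text{and}\quad\Dinf_\mu(q)=D^-_\mu(q).$$
\end{proposition}

\begin{proof}
If $V$ is nonempty and open in $K$, the set $\{\mu;\ \mu(V)>0\}$ is open, and it is dense since one can add a
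small atom in $V$. Letting $V$ run over a countable base, we see that a typical $\mu$ has support $K$. Such a
$\mu$ is $r$-dense for all $r$, and the choice $\nu=\mu$ gives $D^-_\mu(q)\leq\Dinf_\mu(q)$ and
$\Dsup_\mu(q)\leq D^+_\mu(q)$.

For the reverse inequalities, let $\varphi(u)=\min\big(1,\max(0,2-u)\big)$ and
$$f_{\nu,r}(x)=\int_K\varphi\big(\|x-y\|/r\big)\,d\nu(y).$$
Define $\widetilde H_\nu(r)$ like $H_\nu(r,q)$, with $f_{\nu,r}(x)$ in place of $\nu(B(x,r))$. Since
$\nu(B(x,r))\leq f_{\nu,r}(x)\leq\nu(B(x,2r))$, we have
\begin{equation}\label{EQSANDWICH}
H_\nu(2r,q)\leq\widetilde H_\nu(r)\leq H_\nu(r,q).
\end{equation}
If $\nu_k\to\nu$, then $f_{\nu_k,r}\to f_{\nu,r}$ pointwise, hence uniformly on $K$, because these functions are
$1/r$-Lipschitz. So the set $\mathcal O_r=\{\nu;\ \min_Kf_{\nu,r}>0\}$, which contains the $r$-dense measures, is
open, and $\nu\mapsto\widetilde H_\nu(r)$ is continuous on it. For the same reason, using $f_{\nu,r}+\eta$ instead
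of $f_{\nu,r}$, with $\eta>0$, produces a continuous function of $\nu$ on the whole of $\pk$. These functions
increase to $\widetilde H_\nu(r)$ as $\eta\downarrow0$, so $\nu\mapsto\widetilde H_\nu(r)$ is lower semicontinuous
on $\pk$. Therefore, for integers $m\geq2$ and $t\in\mathbb Q$, the sets
\begin{align*}
\mathcal U_{m,t}&=\bigcup_{0<r<1/m}\big\{\nu\in\pk;\ \widetilde H_\nu(r)>t|\log r|\big\},\\
\mathcal V_{m,t}&=\bigcup_{0<r<1/m}\big\{\nu\in\mathcal O_r;\ \widetilde H_\nu(r)<t|\log r|\big\}
\end{align*}
are open. Their boundaries are closed and nowhere dense, so a typical $\mu$ lies on none of them.

Take such a $\mu$ and a rational $t<D^+_\mu(q)$. By the left half of \eqref{EQSANDWICH}, for every $m$ the measure
$\mu$ lies in the closure of $\mathcal U_{m,t}$, hence in $\mathcal U_{m,t}$. The right half then gives
$\Dsup_\mu(q)\geq t$. Now take a rational $t>D^-_\mu(q)$. By the right half of \eqref{EQSANDWICH}, for every $m$
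the measure $\mu$ lies in the closure of $\mathcal V_{m,t}$, hence in $\mathcal V_{m,t}$. The left half then gives
$\Dinf_\mu(q)\leq t$.
\end{proof}

\subsection{Measures with prescribed properties}

We need two constructions. The first gives a measure which charges all balls of a given radius and yet has small
entropy. We set $r_n=3\sqrt d\,2^{-n}$.

\begin{lemma}\label{LEMCHAIN}
For every $q\in\mathbb R$ and $n\geq1$, there is an $r_n$-dense measure $\lambda\in\fk$ such that
$H_\lambda(r_n,q)\leq\log(C_n+1)$.
\end{lemma}

\begin{proof}
By monotonicity we may assume $q\leq0$. List the dyadic cubes of side $2^{-n}$ which meet $K$ as
$Q_1,\dots,Q_M$, in the following way. The first $C_n$ cubes are taken one from each component of $K_n$.
After that, we always choose a new cube whose closure meets the closure of a listed one. Since the components are
connected, this exhausts the cubes. Pick $y_k\in Q_k\cap K$ and let $\omega=\sum_kw_k\delta_{y_k}$, where
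$$w_k=1\quad(k\leq C_n),\qquad w_k=2^{-k}w_{k-1}^{1-q}\quad(k>C_n).$$
The weights are nonincreasing and their sum $W$ is at most $C_n+1$.

An atom $y_k$ with $k\leq C_n$ contributes at most $1$ to $I_\omega(r_n,q)$. If $k>C_n$, the ball $B(y_k,r_n)$
contains some $y_j$ with $j<k$. Its mass is thus at least $w_{k-1}$, and $y_k$ contributes at most
$w_kw_{k-1}^{q-1}=2^{-k}$. Hence $I_\omega(r_n,q)\leq C_n+1$, and $\lambda=\omega/W$ satisfies
$$I_\lambda(r_n,q)=W^{-q}I_\omega(r_n,q)\leq(C_n+1)^{1-q}.$$
Finally, $\lambda$ is $r_n$-dense because it charges every $Q_k$.
\end{proof}

The second construction gives measures with large entropy near a given one.

\begin{lemma}\label{LEMSPREAD}
Let $\mathcal U$ be a neighbourhood of $\sigma\in\fk$. There is $\rho>0$ such that, for every $r\in(0,\rho)$, some
$\nu\in\mathcal U$ satisfies
$$H_\nu(r,1)\geq\sum_ip_i\log\PP_r(x_i,\rho)\quad\text{and}\quad
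H_\nu(r,q)\geq\min_i\log\PP_r(x_i,\rho)\ \text{ for all }q.$$
\end{lemma}

\begin{proof}
Take $\rho$ so small that the balls $B(x_i,2\rho)$ are disjoint and that $\mathcal U$ contains every $\nu\in\pk$
with $\nu(B(x_i,\rho))=p_i$ for all $i$. This is possible since such measures tend to $\sigma$ as $\rho\to0$.
Given $r<\rho$, choose for each $i$ a family of $\PP_r(x_i,\rho)$ disjoint balls of radius $r$ centred in
$K\cap B(x_i,\rho)$, and share the mass $p_i$ equally among their centres. This defines $\nu\in\mathcal U$. All the
chosen balls are disjoint, so at a centre $x$ of the $i$-th family we have
$$1/\nu\big(B(x,r)\big)=\PP_r(x_i,\rho)/p_i\geq\PP_r(x_i,\rho).$$
Both inequalities follow by taking means with respect to $\nu$.
\end{proof}

\subsection{Results true for all measures}\label{SECALL}

\begin{lemma}\label{LEMCOVER}
Let $\mu\in\pk$ and $r>0$, let $E\subset K$ be a nonempty Borel set, and put $g(x)=1/\mu(B(x,4r))$. Then
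\begin{enumerate}[(a)]
\item $\int_Eg\,d\mu\leq\PP_r(E)$;
\item $\int_E\log g\,d\mu\leq\mu(E)\log\PP_r(E)+1$;
\item $H_\mu(4r,q)\leq\log\PP_r(E)+\frac q{q-1}|\log\mu(E)|$ whenever $q>1$ and $\mu(E)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=\PP_r(E)$ and let $z_1,\dots,z_P\in E$ be the centres of disjoint balls of radius $r$. By maximality, the
balls $B_j=B(z_j,2r)$ cover $E$. If $\mu(B_j)>0$, then $g\leq1/\mu(B_j)$ on $B_j$. So each $B_j$ contributes at
most $1$ to the integral, which gives (a). Integrating $\log(g/P)\leq g/P$ over $E$ gives (b). For $q>1$, the
function $u\mapsto u^{1-q}$ is convex and decreasing, so Jensen's inequality and (a) yield
$$I_\mu(4r,q)\geq\int_Eg^{1-q}d\mu\geq\mu(E)^qP^{1-q},$$
which is (c).
\end{proof}

The first part of Theorem \ref{THMLQ} follows. Indeed, (a) with $E=K$ gives $\Dsup_\mu(q)\leq\Dsup_\mu(0)\leq s$
for $q\geq0$. Next, if $t>s_{\mathcal P}$, then $K$ is a countable union of closed sets of upper box dimension less
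than $t$; this is the usual description of packing dimension \cite[Chapter 3]{Fal}. One of these sets has positive
measure, and (c) gives $\Dsup_\mu(q)\leq t$ for $q>1$.

\section{Typical lower $L^q$-dimensions}\label{SECLOWER}

\subsection{The lower estimate}

Let $\mu$ have support $K$, as a typical measure does. Let $A_1,\dots,A_{C_n}$ be the intersections of $K$ with the
components of $K_n$. These nonempty sets are at mutual distance at least $2^{-n}$, so they are open in $K$ and have
positive measure. For $2^{-n-1}<r\leq2^{-n}$ and $x\in A_j$, we have $K\cap B(x,r)\subset A_j$, whence
$$I_\mu(r,0)\geq\sum_{j=1}^{C_n}\int_{A_j}\frac{d\mu}{\mu(A_j)}=C_n.$$
Thus $\Dinf_\mu(q)\geq\Dinf_\mu(0)\geq\ssep$ for all $q\leq0$.

\subsection{The upper estimate}

Fix $q<1$ and $\sigma\in\fk$. Let $\lambda_n$ be given by Lemma \ref{LEMCHAIN}, let $\veps_n\in(0,1/2]$ tend to
$0$, and set
$$\nu_n=(1-\veps_n)\sigma+\veps_n\lambda_n.$$
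Then $\nu_n$ is $r_n$-dense and $\nu_n\to\sigma$. Since the exponent $q-1$ is negative, any two finite measures
satisfy $I_{\alpha+\beta}(r,q)\leq I_\alpha(r,q)+I_\beta(r,q)$. Therefore
$$I_{\nu_n}(r_n,q)\leq A+\veps_n^q(C_n+1)^{1-q},\qquad\text{where }A=2^{|q|}\sum_ip_i^q.$$
\begin{itemize}
\item If $q\leq0$, take $\veps_n=1/(n+1)$. Then $H_{\nu_n}(r_n,q)\leq\log C_n+O(\log n)$, so that
$D^-_\sigma(q)\leq\ssep$.
\item If $0<q<1$, take $\veps_n$ so small that $\veps_n^q(C_n+1)^{1-q}\leq1$. Then $H_{\nu_n}(r_n,q)$ is bounded,
so that $D^-_\sigma(q)=0$.
\end{itemize}
These bounds extend from $\fk$ to $\pk$. By Proposition \ref{PROPBAIRE}, a typical $\mu$ satisfies
$\Dinf_\mu(q)\leq\ssep$ in the first case and $\Dinf_\mu(q)=0$ in the second. By monotonicity, it also satisfies
$\Dinf_\mu(q)=0$ for all $q\geq1$.

\section{Typical upper $L^q$-dimensions, $q\neq1$}\label{SECUPPER}

\subsection{The case $q>1$}

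Lemma \ref{LEMSPREAD} shows that $D^+_\mu(q)\geq s_u$ on $\fk$, hence on $\pk$. By Proposition \ref{PROPBAIRE}, a
typical $\mu$ satisfies $\Dsup_\mu(q)\geq s_u$.

Conversely, let $\mu$ have support $K$, and let $x_1,\dots,x_N\in K$ and $\rho>0$. Applying Lemma
\ref{LEMCOVER}(c) to each of the sets $K\cap B(x_i,\rho)$, we get
$$H_\mu(4r,q)\leq\min_i\log\PP_r(x_i,\rho)+O(1)\qquad(r\to0).$$
Hence $\Dsup_\mu(q)\leq s_u$.

\subsection{The case $q<1$}

Fix $\sigma\in\fk$, with $N$ atoms. Since $K$ is infinite, $P=\PP_r(K)$ is at least $2N$ for small $r$. Choose $P$
disjoint balls of radius $r$ centred in $K$, let $\lambda_r$ be the uniform probability measure on their centres,
and set
$$\nu_r=(1-\veps_r)\sigma+\veps_r\lambda_r,$$
where $\veps_r\in(0,1)$ tends to $0$ with $r$. Then $\nu_r\to\sigma$. At least $P-N\geq P/2$ of the balls miss
$\supp(\sigma)$, and each of those has mass $\veps_r/P$, all carried by its centre. Hence
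$I_{\nu_r}(r,q)\geq\frac12\veps_r^qP^{1-q}$, that is,
$$H_{\nu_r}(r,q)\geq\log\PP_r(K)+\frac{q\log\veps_r-\log2}{1-q}.$$
\begin{itemize}
\item If $0\leq q<1$, the choice $\veps_r=1/|\log r|$ gives $D^+_\sigma(q)\geq s$.
\item If $q<0$, the choice $\veps_r=e^{-1/r}$ gives $D^+_\sigma(q)=+\infty$.
\end{itemize}
Again these bounds extend to $\pk$, and by Proposition \ref{PROPBAIRE} they hold for $\Dsup_\mu(q)$ when $\mu$ is
typical. The inequality $\Dsup_\mu(q)\leq s$ for $q\geq0$ was proved in Section \ref{SECALL}. This ends the proof
of Theorem \ref{THMLQ}.\qed

\section{Typical $L^1$-dimension}\label{SECL1}

We saw in Section \ref{SECLOWER} that typically $\Dinf_\mu(1)=0$. By Proposition \ref{PROPBAIRE}, we may replace
$\Dsup_\mu(1)$ by $D^+_\mu(1)$ in the rest of Theorem \ref{THML1}. For $\sigma\in\fk$, set
$$\Phi(\sigma)=\lim_{\rho\to0}\ \limsup_{r\to0}\frac{\sum_ip_i\log\PP_r(x_i,\rho)}{|\log r|}.$$
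By monotonicity, the limit in $\rho$ exists and is an infimum. The numerator is linear in $\sigma$, so $\Phi$ is
convex. If $V$ is nonempty and open in $K$, then $V\cap B(x,\rho)=K\cap B(x,\rho)$ for $x\in V$ and small $\rho$,
and therefore
\begin{equation}\label{EQCONV}
\dconv(V)=\inf\big\{\Phi(\sigma);\ \sigma\in\fk,\ \sigma(V)=1\big\}.
\end{equation}

\begin{lemma}\label{LEMPHI}
For every $\sigma\in\fk$, one has $D^+_\sigma(1)=\Phi(\sigma)$.
\end{lemma}

\begin{proof}
Lemma \ref{LEMSPREAD} gives $D^+_\sigma(1)\geq\Phi(\sigma)$. Conversely, let $\veps\in(0,1)$ and let $\rho$ be so
small that the sets $E_i=K\cap B(x_i,\rho)$ are disjoint. Let $E_0$ be the rest of $K$, to be omitted if it is
empty, and put $p_0=0$. For all $\nu$ in some neighbourhood of $\sigma$, the numbers $\nu(E_i)-(1-\veps)p_i$,
$0\leq i\leq N$, are nonnegative, and their sum is $\veps$. For these $\nu$ and all $r>0$, Lemma
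\ref{LEMCOVER}(b) gives
\begin{align*}
H_\nu(4r,1)&\leq\sum_{i=0}^N\nu(E_i)\log\PP_r(E_i)+N+1\\
&\leq\sum_{i=1}^Np_i\log\PP_r(x_i,\rho)+\veps\log\PP_r(K)+N+1.
\end{align*}
Divide by $|\log r|$, let $r\to0$ and then $\rho\to0$. We get $D^+_\sigma(1)\leq\Phi(\sigma)+\veps s$, where
$s\leq d$ and $\veps$ is arbitrary.
\end{proof}

\subsection{The lower bound}

Let $V$ be nonempty and open in $K$. Discarding the atoms outside $V$ and using \eqref{EQCONV}, we find
$\Phi(\sigma)\geq\sigma(V)\,\dconv(V)$ for all $\sigma\in\fk$. By Lemma \ref{LEMPHI}, the inequality
\begin{equation}\label{EQLOCAL}
D^+_\mu(1)\geq\mu(V)\,\dconv(V)
\end{equation}
holds on $\fk$. Its left side is upper semicontinuous in $\mu$ and its right side is lower semicontinuous, so it
holds on $\pk$. With $V=K$, it says that $D^+_\mu(1)\geq\sconv$.

\subsection{The upper bound}

Let $t>\sconvmax$. By \eqref{EQCONV}, each set $K\cap B(y,\rho)$ with $y\in K$ carries some $\sigma\in\fk$ with
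$\Phi(\sigma)<t$. The closure of the convex set $\{\Phi<t\}$ thus contains all Dirac masses, hence $\fk$, hence
$\pk$. By Lemma \ref{LEMPHI}, the open set $\{\mu;\ D^+_\mu(1)<t\}$ contains $\{\Phi<t\}$, so it is dense. Letting
$t$ decrease to $\sconvmax$ along a sequence, we get $D^+_\mu(1)\leq\sconvmax$ for a typical $\mu$.

\subsection{Optimality of the bounds}

Suppose that $a\leq D^+_\mu(1)\leq b$ for all $\mu$ in a dense set $\mathcal R$. For $t>\sconv$, the open set
$\{\mu;\ D^+_\mu(1)<t\}$ is nonempty by \eqref{EQCONV} and Lemma \ref{LEMPHI}. It meets $\mathcal R$, so $a<t$.
Hence $a\leq\sconv$.

For $V=K\cap B(y,\rho)$ with $y\in K$, and $\veps\in(0,1)$, the nonempty open set $\{\mu;\ \mu(V)>1-\veps\}$ also
meets $\mathcal R$, so \eqref{EQLOCAL} gives $b\geq(1-\veps)\,\dconv(V)$. Hence $b\geq\sconvmax$. This ends the
proof of Theorem \ref{THML1}.\qed

\section{Concluding remark}\label{SECCLOSURE}

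The closures in Definition \ref{DEFBSI} make no difference when $d=1$. The following example, which is not used in
the proofs, shows that they cannot be dropped when $d=2$.

Enumerate the dyadic rationals of $[0,1]$, and let $J_j$, $j\geq1$, be the open interval of length $2^{-j-1}$
centred at the $j$-th one. Put
$$E=[0,1]\setminus\bigcup_{j\geq1}J_j,\qquad K=\{(x,-x);\ x\in E\}.$$
Since $E$ contains no dyadic rational, the half-open squares of side $2^{-n}$ which meet $K$ have the form
$2^{-n}\big([k,k+1)\times[-k-1,-k)\big)$. There are at least $2^{n-1}$ of them, because $E$ has Lebesgue measure at
least $1/2$. The closures of two of these squares can only meet at a corner which belongs to neither. So each square
is a component of their union, and the index defined without closures equals $1$.

With closures, two consecutive components of $K_n$ correspond to a gap of $E$ of length at least $2^{-n}$. Such a
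gap contains one of $J_1,\dots,J_n$, since the other intervals have total length $2^{-n-1}$. Thus $C_n\leq n+1$ and
$\ssep=0$. By Theorem \ref{THMLQ}, the typical value of $\Dinf_\mu(q)$ for $q\leq0$ is $0$, and not $1$.

\end{document}
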